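\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\olt}{\,\overline{\otimes}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}

\title{\bf The Split Property for Wedges\\ Implies a Mass Gap\\[2mm]
\large (A Converse to the Area Law, and a Gap Criterion\\ in All Dimensions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

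\begin{document}
\maketitle

\begin{abstract}
The split property for wedges underlies the algebraic construction of kink
states and is regarded as a feature of massive theories. We prove that it
forces a mass gap. More precisely, in every two-dimensional quantum field theory
with a unique vacuum vector, the gap $m$ and the mutual information $I(d)$ of two
wedges at distance $d$ satisfy
$I(d)\geq\kappa\log(1/2md)$, where $\kappa>0$ is a universal constant.
The same inequality holds for the mass of every kink attached to the vacuum.
In any dimension, we prove that a theory whose momentum density obeys canonical
energy bounds has a mass gap as soon as large regions decouple from their
distant surroundings, however slowly. Under the nuclearity condition this
criterion is necessary and sufficient.
\end{abstract}

\section{Introduction}

Several structural results on $1+1$-dimensional quantum field theories rest on
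the {\em split property for wedges}. Let $\cM$ be the von Neumann algebra of the
right wedge in a vacuum representation and let $\cM_d\subset\cM$ be its
translate by a distance $d>0$. The property requires a type I factor $\cN$ with
\begin{equation}\label{split}
\cM_d\subset\cN\subset\cM .
\end{equation}
D.~Schlingemann used it to construct kink states between two vacua
\cite{Schl96}. He reported the belief that it holds in the $P(\phi)_2$ models and
developed a second construction which avoids it \cite{Schl99}. M.~M\"uger showed
that, together with Haag duality, it excludes localized charges, and he recorded
the expectation that all massive theories possess it \cite{Mue}.

Condition (\ref{split}) does not mention the Hamiltonian. It only says that two
separated half-lines are weakly correlated, and in this sense it is a qualitative
area law. The present paper is concerned with the question whether such a
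statement about the vacuum {\em state} determines the {\em spectrum} near zero.
Could a theory have excitations of arbitrarily small mass which leave almost no
trace in the vacuum correlations? It is usually taken for granted that this does
not happen, and that a theory without a gap has a non-trivial infrared limit. The
two-point functions do not decide the matter. For instance, a spectral density
which behaves like $e^{-1/\mu}$ at small masses $\mu$ has no gap, but it gives
correlations which decay faster than any power.

We shall establish the following results.
\begin{enumerate}
\item[{\it (1)}]
In $1+1$ dimensions, the split property (\ref{split}) at a single distance implies
a mass gap. This follows from a finite size criterion: if the vacuum on
$\cM'\vee\cM_d$ is within a universal norm distance of the product state, then
$m\geq 1/d$ (Theorem \ref{main}).
\item[{\it (2)}]
The mutual information $I(d)$ of $\cM'$ and $\cM_d$ bounds the gap from below:
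\begin{equation}\label{logbound}
m\ \geq\ \frac{1}{2d}\ e^{-I(d)/\kappa}\qquad\mbox{for each $d>0$.}
\end{equation}
The constant $\kappa>0$ does not depend on the theory. The right hand side is also
a lower bound for the energy of each kink state which has the given vacuum on its
right (Theorem \ref{main}, Corollary \ref{corkink}).
\item[{\it (3)}]
In any dimension, suppose that the theory has a momentum density with energy
bounds of the canonical scaling form. If the correlation between a double cone of
radius $L$ and the commutant of the concentric one of radius $\lambda L$ tends to
zero for $L\to\infty$, then there is a mass gap. No rate of convergence is needed
(Theorem \ref{mainhigh}).
\end{enumerate}

The earlier work known to us goes from the gap to the correlations. A gap gives
exponential clustering \cite{Fre}, and together with nuclearity it gives the
decoupling of distant regions \cite{BW,BDF,HS}. For spin chains, it implies the
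area law of M.~Hastings \cite{Has} and, by a theorem of T.~Matsui, the split
property \cite{Mat}. An area law for planar lattices has been announced in
\cite{OAI}. On the lattice the converse is false, since the Heisenberg ferromagnet
has a product ground state and no gap. There are finite size criteria for lattice
systems \cite{Kna,Nac,KL}, but they concern frustration free Hamiltonians and use
the local Hamiltonians or their full ground spaces.

The logarithm in (\ref{logbound}) is the behavior predicted by P.~Calabrese and
J.~Cardy \cite{CC} for massive perturbations of a conformal theory. The entropic
$c$-theorem of H.~Casini and M.~Huerta \cite{CH}, recently made rigorous by
J.~Kudler-Flam \cite{KF} (see also \cite{Ras}), states that the loss of mutual
information per logarithmic length scale is a non-increasing function of the scale.
It gives no positive lower bound for this loss. We shall see that, when $I$ is
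finite, there is a universal one at all scales below the Compton length.

Let us compare the scope of our results with that of these works.
\begin{enumerate}
\item[$\oplus$]
For {\it (1)} and {\it (2)} we use only one wedge algebra, the translations and the
spectrum condition. No fields, particles, phase space conditions or scaling limits
are assumed. Result {\it (3)} applies in four space-time dimensions.
\item[$\ominus$]
We do not compute the constants. Result {\it (3)} needs a momentum density, and it
uses information on all large scales rather than on one.
\end{enumerate}

The argument in $1+1$ dimensions consists of four steps.

\paragraph*{\it Step 1:}
If the vacuum is close to a product state, there is an operator $Q$ in the wedge
algebra which almost fixes the vacuum vector and which lets only those states pass
that look like the vacuum further to the right. We call it a {\em vacuum filter}.
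It is a variant of the local preparation of states in \cite{BDL,Wer}.

\paragraph*{\it Step 2:}
The difference of two translates of $Q$ tests whether the right edge of an
excitation lies in a given interval. This is an approximate causal position
observable. Exact observables of this kind contradict the positivity of the energy,
as shown by G.~Hegerfeldt \cite{Heg} and D.~Malament \cite{Mal}. A stable form of
this fact shows that the test for an interval of length $d$ almost vanishes on
states whose energy is of order $1/d$.

\paragraph*{\it Step 3:}
The main difficulty is that the edge may be spread over an arbitrarily long
interval, so that the errors of Step 2 cannot simply be added. We prove that
doubling the length $L$ of the interval essentially {\em squares} the error, if the
energy bound is lowered by an amount of order $1/L$. These amounts are summable.
Hence states of low energy have no edge at all, which is the mass gap.

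\paragraph*{\it Step 4:}
The gap forces the correlations to drop by a definite amount at the scale where the
criterion begins to hold. Boosts transfer this drop to all smaller scales, in the
geometry of \cite{CH}, and this gives the logarithm.

\medskip
In higher dimensions we can use filters for bounded regions only. An excitation
might then be visible in a large region but in none of its small parts. We use the
momentum density to show that such a state is locally almost translation invariant.
For this we pass to the two-fold theory and use a local version of the flip
\cite{AL}, which is also the main tool of \cite{Schl96,Schl99}.

\section{Preliminaries}

Section \ref{s21} fixes the two measures of correlation. In Section \ref{s22} we
construct the vacuum filters, and Section \ref{s23} contains two estimates for the
translations.

\subsection{Measures of Correlation}\label{s21}

Throughout, $U(x)=e^{iPx}$ is a strongly continuous unitary representation of
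$\mathbb R^{1,s}$ on a Hilbert space $\cH$. The spectrum of $P=(H,P^1,\dots,P^s)$ lies
in the closed forward light cone $\overline V_+$, and the invariant vectors are the
multiples of a unit vector $\Om$. Hence $\ker H=\mathbb C\Om$.

\paragraph*{\it Notation:}
We write $\om=\la\Om,\cdot\,\Om\ra$ and $X(x)=U(x)XU(x)^*$. The spectral projection
of $H$ for $[0,E]$ is denoted by $e_E$, and $\partial_tX$ is the derivative of $X(t,0)$
at $t=0$. The {\em mass gap} is
\[
m:=\inf{\rm spec}\,(H|_{\Om^\perp}) .
\]
A hat refers to the two-fold theory on $\cH\otimes\cH$. Thus $\hat\Om=\Om\otimes\Om$,
$\hat U=U\otimes U$, and $\hat e_E$ is a spectral projection of
$\hat H=H\otimes1+1\otimes H$.

\begin{definition}
Let $\cN_1,\cN_2$ be commuting von Neumann algebras on $\cH$. Consider the states
\[
\om_{12}(a\otimes b):=\om(ab),\qquad \om_\otimes(a\otimes b):=\om(a)\om(b)
\]
of the maximal C*-tensor product of $\cN_1$ and $\cN_2$, and put
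\[
\beta(\cN_1,\cN_2):=\|\om_{12}-\om_\otimes\| .
\]
If $\om_{12}$ defines a normal state of $\cN_1\olt\cN_2$, the {\em mutual
information} $I(\cN_1,\cN_2)$ is Araki's relative entropy $S(\om_{12}|\om_\otimes)$.
Otherwise it is $+\infty$.
\end{definition}

The state $\om_{12}$ is normal if the inclusion $\cN_2\subset\cN_1'$ is split
\cite{DL}. Whenever it is normal, $\beta$ can be computed on $\cN_1\olt\cN_2$ by
Kaplansky's density theorem. Both quantities decrease when the algebras are made
smaller, and Pinsker's inequality gives $\beta^2\leq2I$.

\subsection{Vacuum Filters and the Flip}\label{s22}

\begin{lemma}\label{filter}
Let $\eps\geq4\beta(\cN_1,\cN_2)^{1/2}$.
\begin{enumerate}
\item[(1)] There exists $Q\in\cN_1'$ with $0\leq Q\leq1$ and
$\|(1-Q)\Om\|\leq\eps$ such that
\[
\|bQ\|\leq\|b\Om\|\quad(b\in\cN_2),\qquad
\|\hat b\,(Q\otimes Q)\|\leq\|\hat b\,\hat\Om\|\quad(\hat b\in\cN_2\olt\cN_2).
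\]
\item[(2)] There exists a self-adjoint contraction $\theta\in\cN_1'\olt\cN_1'$ with
$\|(1-\theta)\hat\Om\|\leq\eps$ such that
\[
\theta\,(b_1\otimes b_2)=(b_2\otimes b_1)\,\theta\qquad(b_1,b_2\in\cN_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the standard form of the bidual of the maximal tensor product, $\om_{12}$ and
$\om_\otimes$ are induced by vectors $\xi_1,\xi_2$ with $\|\xi_1-\xi_2\|^2\leq\beta$
\cite{Haa}. Define partial isometries on $\cH$ and on $\cH\otimes\cH$ by
\[
V_1\,ab\,\Om:=(a\otimes b)\xi_1,\qquad V_2(a\Om\otimes b\Om):=(a\otimes b)\xi_2 ,
\]
and by zero on the orthogonal complements of these cyclic subspaces. The contraction
$V:=V_2^*V_1:\cH\to\cH\otimes\cH$ satisfies
\[
V\,ab=(a\otimes b)V,\qquad \|V\Om-\hat\Om\|\leq\beta^{1/2},\qquad
\|V^*\hat\Om-\Om\|\leq\beta^{1/2}
\]
for $a\in\cN_1$ and $b\in\cN_2$.

Put $Q:=V^*(1\otimes e_0)V$. It commutes with $\cN_1$, and
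$\|Q\Om-\Om\|\leq2\beta^{1/2}$. Moreover $bQ=V^*(1\otimes be_0)V$ and
$\|be_0\|=\|b\Om\|$. The same computation with $V\otimes V$ gives the bound for
$Q\otimes Q$.

Let $\Sigma$ exchange the second and the fourth factor of
$(\cH\otimes\cH)\otimes(\cH\otimes\cH)$. Then
$\theta:=(V\otimes V)^*\Sigma(V\otimes V)$ commutes with $\cN_1\olt\cN_1$, has the
stated intertwining property, and moves $\hat\Om$ by at most $4\beta^{1/2}$.
\end{proof}

\begin{lemma}\label{kill}
Let $\mathfrak N$ be the union of an increasing sequence of von Neumann algebras
$\cN_k$ on $\cH$, and suppose that $\mathfrak N$ is irreducible. Let $Q_k\in\mathfrak N$ be
self-adjoint contractions with $\|bQ_k\|\leq\|b\Om\|$ for $b\in\cN_k$. Then
$\pi(Q_k)\xi\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\pi$ is the identity representation and $\xi\perp\Om$.
\item[(b)] $\pi$ is a unital representation of $\mathfrak N$ which is disjoint from the
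identity representation, and $\xi$ is arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\delta>0$, there is a self-adjoint $b\in\mathfrak N$ with $\|b\Om\|<\delta$ and
$\|\pi(b)\xi-\xi\|<\delta$. Indeed, by Kaplansky's theorem we can approximate $1-e_0$
in case {\it (a)}, and the projection $0\oplus1\in({\rm id}\oplus\pi)(\mathfrak N)''$ in
case {\it (b)}. For large $k$ we obtain
$\|\pi(Q_k)\xi\|\leq\|Q_kb\|\,\|\xi\|+\delta\leq\delta(\|\xi\|+1)$.
\end{proof}

\subsection{Two Estimates for the Translations}\label{s23}

The next two lemmas hold for each representation of the translations which satisfies
the spectrum condition. An invariant vector is not needed. The first one is a uniform
version of the Reeh--Schlieder argument.

\begin{lemma}\label{RS}
Let $B\subset\mathbb R^{1,s}$ be an open Euclidean ball, $F$ a compact subset of
$C_0(\overline V_+)$, and $\delta>0$. There exists $\eps>0$, depending only on $B,F,\delta$,
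with the following property. If $L>0$ and if $X,Y$ are contractions with
$\|XU(Lx)Y\|\leq\eps$ for all $x\in B$, then $\|Xf(LP)Y\|\leq\delta$ for all $f\in F$.
\end{lemma}

\begin{proof}
The functions $\tilde g(p)=\int g(x)e^{ipx}\,dx$, $g\in C_c^\infty(B)$, are dense in
$C_0(\overline V_+)$. For if a finite measure on $\overline V_+$ annihilates them, its Fourier
transform vanishes on $B$. This transform is the boundary value of a bounded analytic
function in the forward tube, so it vanishes identically.

Choose $g_1,\dots,g_n$ such that each $f\in F$ is within $\delta/2$ of some $\tilde g_i$.
Since $\|X\tilde g_i(LP)Y\|\leq\eps\|g_i\|_1$, it suffices to have
$\eps\max_i\|g_i\|_1\leq\delta/2$.
\end{proof}

\begin{lemma}\label{transfer}
If $X$ has bounded time derivatives up to order $k$, then for $E\geq0$ and $\delta>0$
\[
\|(1-e_{E+\delta})Xe_E\|\leq\delta^{-k}\|\partial_t^kX\| .
\]
\end{lemma}

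\begin{proof}
The function $\tau\mapsto e^{-\tau H}(1-e_{E+\delta})Xe_Ee^{\tau H}$ tends to zero for
$\tau\to\infty$. Its derivative has norm at most
$e^{-\tau\delta}\|(1-e_{E+\delta})(\partial_tX)e_E\|$. We integrate over $\tau\geq0$ and iterate.
\end{proof}

\section{On the Existence of a Mass Gap in Two Dimensions}

We state the theorem in Section \ref{s31}. After the preliminaries of Section \ref{s32},
the finite size criterion is proven in Section \ref{s33} and the logarithmic bound in
Section \ref{s34}.

\subsection{The Main Result}\label{s31}

Let $s=1$ and $W:=\{x\,|\,x^1\geq|x^0|\}$.

\paragraph*{\it Assumption:}
$\cM$ is a von Neumann algebra on $\cH$ for which $\Om$ is cyclic and separating, and
$\cM_x:=U(x)\cM U(x)^*$ is contained in $\cM$ for each $x\in W$.

\medskip
This is satisfied by the algebra of the right wedge in each pure vacuum representation
of a Haag--Kastler net, and also in the presence of Fermi fields. For real $a$ we write
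$\cM_a:=\cM_{(0,a)}$, and for $d>0$
\[
\beta(d):=\beta(\cM',\cM_d),\qquad I(d):=I(\cM',\cM_d).
\]

\begin{definition}\label{defkink}
A {\em positive energy representation} is a unital representation $\pi$ of
$\bigcup_a\cM_a$, normal on each $\cM_a$, together with a strongly continuous unitary
representation $U_\pi$ of the translations which satisfies the spectrum condition and
$\pi(X(x))=U_\pi(x)\pi(X)U_\pi(x)^*$. It is a {\em kink representation} if it is disjoint
from the identity representation. Its Hamiltonian is denoted by $H_\pi$.
\end{definition}

\begin{theorem}\label{main}
There are universal constants $\beta_0,\kappa>0$ such that the following statements hold,
where
\[
\ell:=\inf\{d>0\,|\,\beta(d)\leq\beta_0\}\in[0,\infty].
\]
\begin{enumerate}
\item[(1)] $m\geq1/\ell$, and $H_\pi\geq1/\ell$ in each kink representation.
\item[(2)] If, for some $d$, the inclusion $\cM_d\subset\cM$ is split or $I(d)$ is finite,
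then $\ell<\infty$. In particular $m>0$.
\item[(3)] For each $d>0$ we have
\[
I(d)\ \geq\ \kappa\log\frac{\ell}{2d}\ \geq\ \kappa\log\frac1{2md} .
\]
\end{enumerate}
\end{theorem}

\subsection{Technical Preliminaries}\label{s32}

The first lemma is well known (compare \cite{Dri}).

\begin{lemma}\label{infinity}
$\bigcap_a\cM_a=\bigcap_a\cM_a'=\mathbb C1$. Consequently $\bigcup_a\cM_a$ is irreducible,
and $X(0,a)\to\om(X)1$ ultraweakly for $X\in\cM$ and $a\to+\infty$.
\end{lemma}

\begin{proof}
The algebra $\bigcap_a\cM_a=\bigcap_x\cM_x$ is translation invariant. If $X$ belongs to it
and $Y\in\cM'$, then $\la\Om,Ye^{itH}X\Om\ra=\la\Om,Xe^{-itH}Y\Om\ra$. This function of $t$
has bounded analytic continuations to both half-planes, so it is constant. Hence
$X\Om\in\ker H$, and $X$ is a scalar because $\Om$ is separating. The second intersection
is treated by exchanging $\cM$ and $\cM'$. For the last statement, note that each limit
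point of $X(0,a)$ lies in the first intersection.
\end{proof}

\begin{lemma}\label{tozero}
If $\om_{12}$ is normal on $\cM'\olt\cM_d$ for some $d$, then $\beta(a)\to0$ for $a\to\infty$.
\end{lemma}

\begin{proof}
For $a\geq d$ choose $X_a$ in the unit ball of $\cM'\olt\cM_a$ with
$(\om_{12}-\om_\otimes)(X_a)=\beta(a)$. Each ultraweak limit point of $(X_a)$ lies in
$\bigcap_a\cM'\olt\cM_a=\cM'\otimes1$, and the two normal states agree on this algebra.
\end{proof}

This proves part {\it (2)} of Theorem \ref{main}, given part {\it (1)}, whatever the value
of $\beta_0>0$ is.

\subsection{Where Is the Edge of a Low Energy State?}\label{s33}

Suppose that $\beta(d)\leq\beta_0$ and put $\eps:=4\beta_0^{1/2}$. Let $Q\in\cM$ be the filter
which Lemma \ref{filter} assigns to the pair $(\cM',\cM_d)$. If $y-x\in W+(0,d)$, then
$1-Q(y)$ belongs to $\cM_{x+(0,d)}$. The filter property gives
\begin{equation}\label{order}
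\|Q(x)Q(y)-Q(x)\|=\|(1-Q(y))Q(x)\|\leq\eps\qquad\mbox{for $y-x\in W+(0,d)$.}
\end{equation}
Thus the translates of $Q$ behave like an increasing family of projections.

We fix a positive energy representation $\pi$, which may be the identity. In this
subsection we omit the symbol $\pi$, and $U,P,e_E$ refer to $U_\pi$. Inequality (\ref{order})
remains true. Define
\[
\nu(L,E):=\|(Q(0,L)-Q(0,0))\,e_E\| .
\]
This is increasing in $E$. Since $e_E$ commutes with the translations,
\begin{equation}\label{subadd}
\nu(jL,E)\leq j\,\nu(L,E)\qquad(j\in\mathbb N).
\end{equation}

\begin{lemma}\label{double}
For $L\geq d$ and $E\geq0$ we have
\[
\nu(2L,E)\leq4\eps+\frac1{100}+12\,\nu\Bigl(L,E+\frac{100}L\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Put $E':=E+100/L$ and
\[
\Pi:=Q(0,2L)-Q(0,0),\qquad
T:=\frac1{2L}\int_{-L}^L\bigl(Q(t,4L)-Q(t,-2L)\bigr)\,dt .
\]
A difference of two positive contractions is a contraction. Therefore $\|\Pi\|\leq1$ and
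$\|\partial_tT\|\leq1/L$.

For $|t|\leq L$, inequality (\ref{order}) gives $\|\Pi Q(t,4L)-\Pi\|\leq2\eps$. Its adjoint
shows that $Q(0,2L)Q(t,-2L)$ and $Q(0,0)Q(t,-2L)$ are both within $\eps$ of $Q(t,-2L)$, so
$\|\Pi Q(t,-2L)\|\leq2\eps$. Hence $\|\Pi T-\Pi\|\leq4\eps$ and
\[
\|\Pi e_E\|\leq4\eps+\|(1-e_{E'})Te_E\|+\|\Pi e_{E'}\|\,\|Te_E\| .
\]
The second term is at most $1/100$ by Lemma \ref{transfer}. By (\ref{subadd}) we have
$\|\Pi e_{E'}\|\leq2\nu(L,E')$ and $\|Te_E\|\leq\nu(6L,E)\leq6\nu(L,E')$.
\end{proof}

\begin{proposition}\label{edge}
There is a universal choice of $\beta_0>0$, with $\eps\leq1/400$, such that
$\nu(2^kd,1/d)\leq1/24$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Let $L_k:=2^kd$ and $E_k:=1/d+200/L_k$. We show by induction that $\nu(L_k,E_k)\leq1/24$.

For $k=0$ let $\Pi:=Q(0,d)-Q(0,0)$, and let $B$ be the ball of radius one about $(0,4)$.
Each $x\in dB$ lies in $W+(0,2d)$. By (\ref{order}), $\Pi Q(x)$ and $\Pi Q(x+(0,d))$ are both
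within $2\eps$ of $\Pi$. Therefore
\[
\|\Pi U(x)\Pi\|=\|\Pi\,\Pi(x)\|\leq4\eps\qquad(x\in dB).
\]
Fix a non-negative $f\in C_0(\overline V_+)$ which equals one for $p^0\leq201$. If $\eps$ is
below a universal constant, Lemma \ref{RS} gives
\[
\nu(d,201/d)^2=\|\Pi e_{201/d}\Pi\|\leq\|\Pi f(dP)\Pi\|\leq24^{-2} .
\]
For the induction step, note that $E_{k+1}+100/L_k=E_k$. Lemma \ref{double} then gives
$\nu(L_{k+1},E_{k+1})\leq\frac1{100}+\frac1{100}+\frac1{48}<\frac1{24}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\beta(d)\leq\beta_0$. Suppose that $\xi$ is a unit vector with $e_{1/d}\xi=\xi$ which lies
either in $\Om^\perp$ or in the space of a kink representation. For $a_k:=2^{k-1}d$,
Proposition \ref{edge} gives
\[
\la\xi,Q(0,a_k)\xi\ra-\la\xi,Q(0,-a_k)\xi\ra\leq1/24 .
\]
By Lemma \ref{infinity} and normality, the first term tends to $\om(Q)\geq1-\eps$. The second
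term tends to zero by Lemma \ref{kill}, applied to the algebras $\cM_{d-a_k}$. This is a
contradiction. Hence $m\geq1/d$ and $H_\pi\geq1/d$, and we let $d$ decrease to $\ell$.
\end{proof}

\subsection{The Logarithmic Bound}\label{s34}

We first show that the correlations continue to decrease beyond the scale $\ell$.

\begin{lemma}\label{decay}
If $\beta(d)\leq\beta_0$, then $\beta(d+2\tau)\leq4/(m\tau)$ for each $\tau>0$.
\end{lemma}

\begin{proof}
Let $\theta$ be the operator which Lemma \ref{filter} assigns to $(\cM',\cM_d)$, and let
$\bar\theta$ be the mean value of $\theta(t,0)$ over $|t|\leq\tau$. Then
\[
\bar\theta\,(ab\otimes1)=(a\otimes b)\,\bar\theta\qquad(a\in\cM_{-\tau}',\ b\in\cM_{d+\tau}).
\]
Since $\hat H$ has the gap $m$,
\[
\bar\theta\,\hat\Om=\frac{\sin\tau\hat H}{\tau\hat H}\,\theta\,\hat\Om=c\,\hat\Om+\zeta,
\qquad c=\la\hat\Om,\theta\hat\Om\ra\geq\frac12,\qquad\|\zeta\|\leq\frac1{m\tau}.
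\]
The intertwining relation extends to each element $X$ of the maximal tensor product of
$\cM'_{-\tau}$ and $\cM_{d+\tau}$. Its expectation value in $\hat\Om$ gives
$c\,|\om_{12}(X)-\om_\otimes(X)|\leq2\|\zeta\|\,\|X\|$.
\end{proof}

We need two published results.

\paragraph*{\it Borchers' theorem \cite{Bor}:}
The modular group of $(\cM,\Om)$ acts on the translations as the group of Lorentz boosts.
It leaves $\cM$, $\cM'$ and $\Om$ invariant. Hence, if $x-y$ is in the interior of $W$, the
quantities $\beta$ and $I$ of the pair $(\cM_y',\cM_x)$ depend only on the Minkowski length
of $x-y$.

\paragraph*{\it The recovery theorem \cite[Theorems 1 and 2]{FHSW}:}
Let $\mathcal B\subset\mathcal A$ be von Neumann algebras, and let $\varphi,\sigma$ be normal states
of $\mathcal A$ with $\sigma$ faithful and $S_{\mathcal A}(\varphi|\sigma)<\infty$. Then
\[
\|\varphi-\varphi\circ\alpha\|\leq2\bigl(S_{\mathcal A}(\varphi|\sigma)-S_{\mathcal B}(\varphi|\sigma)\bigr)^{1/2}.
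\]
Here $\alpha:\mathcal A\to\mathcal B$ is unital and completely positive, with
$\sigma\circ\alpha=\sigma$. It is an average over $t$ of the rotated Petz maps
\[
a\mapsto\varsigma^{\mathcal B}_{-t}\bigl(J_{\mathcal B}V_\sigma^*J_{\mathcal A}\,
\varsigma^{\mathcal A}_t(a)\,J_{\mathcal A}V_\sigma J_{\mathcal B}\bigr),
\]
where $\varsigma$ and $J$ are the modular groups and conjugations of $\sigma$, and $V_\sigma$ is
the inclusion of the GNS spaces.

\begin{lemma}\label{boost}
Let $\gamma>1$, $0<r\leq R$ and $I(r)<\infty$. Then
\[
\beta(R)-\beta(\gamma R)\leq2\bigl(I(r)-I(\gamma r)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We write $[u,v]$ for the point with $x^1+x^0=u$ and $x^1-x^0=v$. For $u,v>0$ its length is
$\sqrt{uv}$. Put
\[
x:=[r,r],\qquad x':=[\gamma^2r,r],\qquad y:=[0,r-R^2/r].
\]
Then $\cM_{x'}\subset\cM_x$ and $\cM_y'\subset\cM'$. The lengths of $x,x',x-y,x'-y$ are
$r,\gamma r,R,\gamma R$.

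We apply the recovery theorem to $\cM'\olt\cM_{x'}\subset\cM'\olt\cM_x$ with $\varphi=\om_{12}$
and $\sigma=\om_\otimes$. The loss of relative entropy is $I(r)-I(\gamma r)$. All ingredients of
the rotated Petz maps are tensor products, so $\alpha$ has the form ${\rm id}\otimes\alpha_2$.
In particular it maps $\cM_y'\olt\cM_x$ into $\cM_y'\olt\cM_{x'}$. For $X$ in the unit ball of
the former algebra we conclude
\[
|(\varphi-\sigma)(X)|\leq|\varphi(X)-\varphi(\alpha X)|+|(\varphi-\sigma)(\alpha X)|
\leq2\bigl(I(r)-I(\gamma r)\bigr)^{1/2}+\beta(\gamma R). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
We may assume $I(d)<\infty$, so that $\ell<\infty$, and we may assume $d\leq\ell/2$. Put
$R:=\ell/2$ and $\gamma:=4+32/\beta_0$. By the definition of $\ell$ we have $\beta(R)>\beta_0$
and $\beta(2\ell)\leq\beta_0$. Since $m\ell\geq1$, Lemma \ref{decay} with $\tau=8\ell/\beta_0$ gives
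$\beta(\gamma R)\leq\beta_0/2$. Lemma \ref{boost} now shows that
\[
I(r)-I(\gamma r)\geq\beta_0^2/16\qquad\mbox{for $d\leq r\leq\ell/2$.}
\]
We sum this over the values $r=\gamma^jd\leq\ell/2$, $j\geq0$. There are at least
$\log(\ell/2d)/\log\gamma$ of them. The first inequality of {\it (3)} follows with
$\kappa:=\beta_0^2/(16\log\gamma)$, and the second one is part {\it (1)}.
\end{proof}

\section{On the Existence of a Mass Gap in Any Dimension}

Section \ref{s41} contains the assumptions and the theorem. In Section \ref{s42} we
formulate a statement $\mathsf S(L,E)$ about one length scale. Section \ref{s43} shows that
it allows us to move filters through space, and in Section \ref{s44} it is established on
all large scales.

\subsection{The Main Result}\label{s41}

Let $s\geq1$ and $\cO_L:=\{x\,|\,|x^0|+|\bx|<L\}$. For spatial translations we write
$X(\bx):=X(0,\bx)$.

\paragraph*{\it Assumption:}
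\begin{enumerate}
\item[{\it (a)}]
$\cO\mapsto\fA(\cO)$ is an isotonous, local and translation covariant net of von Neumann
algebras on $\cH$ whose union is irreducible.
\item[{\it (b)}]
There are $q\in\mathbb N$ and $C_0<\infty$ with the following property. For each $L\geq1$ and
$j=1,\dots,s$ there is a self-adjoint operator $G=G^j_L$, affiliated with $\fA(\cO_L)$, whose
domain contains that of $H^q$ and which satisfies
\begin{gather}
\|G\,(1+LH)^{-q}\|\leq C_0,\label{ebound}\\
L\,\la\psi,[P^j,X]\psi\ra=L^{-s}\int d\by\ \la\psi,[G(\by),X]\psi\ra\label{generate}
\end{gather}
for each local operator $X$ and each $\psi$ in the domain of $H^q$. The commutators are
understood as quadratic forms.
\end{enumerate}

\paragraph*{\it Remark:}
Given an energy-momentum tensor, one takes $G=\int T^{0j}(x)f(x/L)\,dx$, where $f$ is a real
test function on $\cO_1$ with integral one. The bound (\ref{ebound}) says that $T^{0j}$ is not
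larger at large distances than its canonical dimension suggests. It does not favor massive
theories. In a dilation covariant theory it follows by scaling from the ordinary
polynomial energy bound at $L=1$.

In a massive theory with $\om(T^{0j})=0$ it follows from the ordinary bounds as well. These
give $\|G(1+H)^{-k}\|=O(L^{s+1})$, which implies (\ref{ebound}) on $\Om^\perp$ with $q=k+s+1$.
Moreover $\|G\Om\|\leq m^{-s-1}\|(\partial_t^{s+1}G)\Om\|=O(1)$.

\medskip
For $\lambda>1$ we put
\[
\beta_\lambda(L):=\beta\bigl(\fA(\cO_{\lambda L})',\fA(\cO_L)\bigr).
\]

\begin{theorem}\label{mainhigh}
Assume (a) and (b), and let $\lambda>1$. There exists $\beta_1>0$, depending only on
$s,\lambda,q,C_0$, such that for each $L_0\geq1$
\[
\sup_{L\geq L_0}\beta_\lambda(L)\leq\beta_1\qquad\Longrightarrow\qquad m\geq1/L_0 .
\]
In particular, if there is no mass gap, then for every $\lambda>1$
\[
\limsup_{L\to\infty}\ I\bigl(\fA(\cO_{\lambda L})',\fA(\cO_L)\bigr)\geq\beta_1^2/2>0 .
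\]
\end{theorem}

\subsection{Technical Preliminaries}\label{s42}

We assume the hypothesis of the theorem, put $\eps:=4\beta_1^{1/2}$, and consider only
$L\geq L_0$. Constants $C$ depend only on $s,\lambda,q,C_0$, and constants $C_k$ may also depend
on $k$. We write $\hat\fA(\cO):=\fA(\cO)\olt\fA(\cO)$ and fix the numbers
\[
\mu:=2\lambda+1,\qquad\Lambda:=5\mu,\qquad K:=\mu\Lambda,\qquad\eta:=2^{-11}.
\]

Let $Q,\theta$ be the operators which Lemma \ref{filter} assigns to the pair
$(\fA(\cO_{2\lambda L})',\fA(\cO_{2L}))$. Fix a smooth probability density $h$ with support in
$(-1,1)$ and define
\[
F_L:=\int h(t)\,Q(Lt,0)\,dt,\qquad D_L:=\frac12\int h(t)\,\bigl(1-\theta(Lt,0)\bigr)\,dt .
\]
These are positive contractions, with $F_L\in\fA(\cO_{\mu L})$ and $D_L\in\hat\fA(\cO_{\mu L})$.
Time translations by less than $L$ map $\cO_L$ into $\cO_{2L}$. Hence Lemma \ref{filter} gives
\begin{gather}
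\|(1-F_L)\Om\|\leq\eps,\qquad\|D_L\hat\Om\|\leq\eps,\label{small}\\
\|bF_L\|\leq\|b\Om\|,\qquad\|\hat b\,(F_L\otimes F_L)\|\leq\|\hat b\,\hat\Om\|
\label{filt}
\end{gather}
for $b\in\fA(\cO_L)$ and $\hat b\in\hat\fA(\cO_L)$. For the last inequality, the two tensor
factors are translated independently. Furthermore, for $|t|<1$ the operator $\theta(Lt,0)$
anticommutes with $b_-:=b\otimes1-1\otimes b$. Therefore
\begin{equation}\label{anti}
b_-=D_Lb_-+b_-D_L\qquad(b\in\fA(\cO_L)).
\end{equation}
The $k$-th time derivatives of $F_L$ and $D_L$ are bounded by $C_kL^{-k}$.

\paragraph*{\it Notation:}
At the scale $L$ we use a filter for a much larger region, and we write
\[
Z:=F_{KL},\qquad\hat Z:=Z\otimes Z,\qquad D:=D_L,\qquad\rho:=\mu KL .
\]
Thus $Z\in\fA(\cO_\rho)$.

\begin{definition}
$\mathsf S(L,E)$ is the statement that
\[
\|D(\by)\,\hat Z\,\hat e_E\|\leq\eta\qquad\mbox{for all $|\by|\leq10\rho$.}
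\]
\end{definition}

It says that the flip acts almost trivially on a filtered state of low energy, even well
outside the region in which the filter acts.

\begin{lemma}\label{start}
For each $N>0$ there is $\eps(N)>0$ such that $\mathsf S(L,N/L)$ holds if $\eps\leq\eps(N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{transfer} there is $N_1=N+C$ with
$\|(1-\hat e_{N_1/L})\hat Z\hat e_{N/L}\|\leq\eta/2$. Choose $f\in C_0(\overline V_+)$ with
$0\leq f\leq1$ and $f=1$ for $p^0\leq N_1$.

For $x$ in the Euclidean unit ball, $D(-Lx)$ belongs to $\hat\fA(\cO_{KL})$. By (\ref{small})
and (\ref{filt}) we get $\|D\,\hat U(Lx)\hat Z\|\leq\eps$. We apply Lemma \ref{RS} to the compact
family of functions $e^{i\mathbf a\cdot\mathbf p}f(p)$, $|\mathbf a|\leq10\mu K$. For small $\eps$ it gives
$\|D(\by)f(L\hat P)\hat Z\|\leq\eta/2$ for $|\by|\leq10\rho$. Adding the two estimates proves the
lemma.
\end{proof}

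\subsection{Transport of the Filters}\label{s43}

For $\psi\in\cH\otimes\cH$ we define
\[
u_\psi(\bx):=\la\psi,\bigl(2-Z(\bx)\otimes1-1\otimes Z(\bx)\bigr)\psi\ra .
\]
Since $Z\otimes1$ and $1\otimes Z$ are commuting positive contractions,
\begin{equation}\label{u}
\|(1-\hat Z(\bx))\psi\|^2\leq\la\psi,(1-\hat Z(\bx))\psi\ra\leq u_\psi(\bx).
\end{equation}

\begin{proposition}\label{transport}
Suppose that $\mathsf S(L,E)$ holds and that $N:=EL\geq64$. Let $\psi$ be a vector of norm at
most one in the range of $\hat e_{E-\sqrt N/L}$. Then for each $\bz\in\mathbb R^s$ and each unit
vector $\bn\in\mathbb R^s$
\[
|u_\psi(\bz+8\rho\bn)-u_\psi(\bz+4\rho\bn)|\leq C\,u_\psi(\bz)^{1/2}+C/N .
\]
\end{proposition}

The energy bound alone allows the local momentum to be as large as $N^q$. We shall overcome
this by using the fixed small number $\eta$ about $\log N$ times.

\begin{proof}
By translation invariance we may take $\bz=0$. Let $r$ be the integer with
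$N^{2q+1}\leq2^r<2N^{2q+1}$.

\smallskip\noindent{\it Step 1: Replacement of the vector.}
Consider the polynomial
\[
p(z):=\sum_{i=r}^{2r}\binom{2r}i z^i(1-z)^{2r-i}.
\]
On $[0,1]$ we have $0\leq p\leq1$, and Markov's inequality for the binomial distribution gives
$1-p(z)\leq2(1-z)$. By (\ref{u}), the vector $\chi:=p(\hat Z)\psi$ satisfies
$\|\psi-\chi\|^2\leq2u_\psi(0)$. Hence it is sufficient to show that
$|u_\chi(8\rho\bn)-u_\chi(4\rho\bn)|\leq C/N$.

The two tensor factors are treated in the same way, and we consider the first. Let
$X:=Z(\tau\bn)\otimes1$ with $4\rho\leq\tau\leq8\rho$. We differentiate $\la\chi,X\chi\ra$ with respect
to $\tau$ and use (\ref{generate}). This identity extends to the tensor product by expanding
$\chi$ in a basis of the second factor. By locality, only the region $|\by-\tau\bn|\leq\rho+L$
contributes. Since $\rho/L$ is a constant, it remains to be shown that
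\begin{equation}\label{goal}
|\la\chi,[G(\by)\otimes1,X]\chi\ra|\leq C/N
\end{equation}
for these $\by$ and for each $G=G^j_L$. Note that $2\rho\leq|\by|\leq10\rho$. Thus $\hat Z$ commutes
with $\hat\fA(\cO_{\mu L}+\by)$, and
\[
Y:=D(\by)\hat Z
\]
is a positive contraction with $\|Y\hat e_E\|\leq\eta$.

\smallskip\noindent{\it Step 2: Products of smooth operators.}
By a {\em word} we mean a product of at most $3r+1$ of the contractions $\hat Z,1-\hat Z,X,Y$.
By Leibniz' rule, each word $w$ satisfies $\|\partial_t^kw\|\leq C_k(r/L)^k$. Commuting powers of
$\hat H$ through $w$ gives $\|(1+L\hat H)^qw\psi\|\leq C(N+r)^q$. With (\ref{ebound}) and Lemma
\ref{transfer} we obtain
\begin{equation}\label{words}
\|(G(\by)\otimes1)w\psi\|\leq CN^q,\qquad
\|(1-\hat e_E)w\psi\|\leq C_k\Bigl(\frac r{\sqrt N}\Bigr)^k\leq C\eta^r .
\end{equation}
For the last inequality we fix $k$ sufficiently large in terms of $q$. This is possible since
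$r\leq C\log N$ and $\eta^{-r}\leq CN^{11(2q+1)}$.

For each vector $\xi$ we have $\|Y\xi\|\leq\eta\|\xi\|+\|(1-\hat e_E)\xi\|$. Iterating this
inequality, we find for words $w$ of length at most $2r+1$
\begin{equation}\label{power}
\|Y^iw\psi\|\leq\eta^i+C\eta^r\leq C\eta^i\qquad(0\leq i\leq r).
\end{equation}

\smallskip\noindent{\it Step 3: Truncation of the momentum density.}
The vector $\chi$ is a linear combination of vectors $\hat Z^rw\psi$, where $w$ is a word of length
$r$. The coefficients are positive and their sum is at most $4^r$. Hence (\ref{goal}) follows if
\begin{equation}\label{goal2}
|\la\hat Z^rw\psi,[G(\by)\otimes1,X]\,\hat Z^rw'\psi\ra|\leq C\,16^{-r}/N
\end{equation}
holds for all words $w,w'$ of length $r$.

Let $b\in\fA(\cO_L+\by)$ be the product of $G(\by)$ with its spectral projection for
$[-32^r,32^r]$. The spectral theorem gives
\[
|\la\xi,((G(\by)-b)\otimes1)\xi'\ra|\leq32^{-r}\,\|(G(\by)\otimes1)\xi\|\,\|(G(\by)\otimes1)\xi'\| .
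\]
By (\ref{words}), replacing $G(\by)$ by $b$ in (\ref{goal2}) therefore causes an error of at most
$C\,32^{-r}N^{2q}\leq C\,16^{-r}/N$. Since $1\otimes b$ commutes with $X$, we may next replace
$b\otimes1$ by $b_-$.

\smallskip\noindent{\it Step 4: Use of the flip.}
The operators $b_-$ and $\hat Z$ commute. So both terms of the remaining commutator have the form
$\la v\psi,\hat Z^rb_-v'\psi\ra$, with words $v,v'$ of length at most $2r+1$. Applying the translate
of (\ref{anti}) $r$ times and multiplying by $\hat Z^r$, we obtain
\[
\hat Z^rb_-=\sum_{i=0}^r\binom ri\,Y^i\,b_-\,Y^{r-i}.
\]
Now (\ref{power}) and $\|b_-\|\leq2\cdot32^r$ imply
\[
|\la v\psi,\hat Z^rb_-v'\psi\ra|\leq C\,2^r\,32^r\,\eta^r=C\,32^{-r}\leq C\,16^{-r}/N .
\]
This proves (\ref{goal2}).
\end{proof}

\subsection{When Does a Theory Possess a Mass Gap?}\label{s44}

\begin{lemma}\label{step}
There are $N_0\geq64$ and $\eps_1>0$, depending only on $s,\lambda,q,C_0$, such that for
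$\eps\leq\eps_1$ and $N:=EL\geq N_0$
\[
\mathsf S(L,E)\quad\Longrightarrow\quad\mathsf S\bigl(\Lambda L,\,E-2\sqrt N/L\bigr).
\]
\end{lemma}

\begin{proof}
Denote the operators of the scale $\Lambda L$ by $\hat Z_+$ and $D_+$. By the choice of $\Lambda$ and
$K$, the operator $\hat Z_+$ satisfies (\ref{filt}) for the region $\cO_{5\rho}$, and $D_+$ belongs
to $\hat\fA(\cO_{KL})$.

Let $\xi$ be a unit vector in the range of $\hat e_{E-2\sqrt N/L}$ and put
\[
\phi:=\hat Z_+\xi,\qquad\psi:=\hat e_{E-\sqrt N/L}\,\phi .
\]
Lemma \ref{transfer} gives $\|\phi-\psi\|\leq CN^{-1/2}$. Let $u_n$ be the supremum of $u_\psi(\bx)$
over $|\bx|\leq4\rho n$.

For $|\bx|\leq4\rho$ we have $Z(\bx)\in\fA(\cO_{5\rho})$. By (\ref{small}) and (\ref{filt}),
$\|(1-Z(\bx)\otimes1)\phi\|\leq\eps$, and the same holds for the second factor. Thus
\[
u_1\leq2\eps+CN^{-1/2}.
\]
If $4\rho n<|\bx|\leq4\rho(n+1)$, we apply Proposition \ref{transport} with $\bn=\bx/|\bx|$ and
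$\bz=\bx-8\rho\bn$. Both $\bz$ and $\bz+4\rho\bn$ have length at most $4\rho n$, and so
\[
u_{n+1}\leq u_n+Cu_n^{1/2}+C/N .
\]
Fix an integer $n_*\geq3\Lambda$. These two inequalities show that $u_{n_*}$ is as small as we please
if $\eps$ and $1/N$ are sufficiently small.

Finally, let $|\bx|\leq10\Lambda\rho$. By (\ref{small}) and (\ref{filt}) we have
$\|D_+(\bx)\hat Z(\bx)\|\leq\eps$. Together with (\ref{u}) this gives
\[
\|D_+(\bx)\phi\|\leq\|\phi-\psi\|+\|D_+(\bx)\hat Z(\bx)\psi\|+\|(1-\hat Z(\bx))\psi\|
\leq CN^{-1/2}+\eps+u_{n_*}^{1/2}.
\]
For suitable $N_0$ and $\eps_1$ the right hand side is at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainhigh}]
Take $\eps\leq\min(\eps_1,\eps(N_0))$ and define
\[
L_k:=\Lambda^kL_0,\qquad E_0:=N_0/L_0,\qquad N_k:=E_kL_k,\qquad E_{k+1}:=E_k(1-2N_k^{-1/2}).
\]
Since $\Lambda\geq15$ and $N_0\geq64$, we have $N_{k+1}\geq4N_k$. Hence $\sum_k2N_k^{-1/2}\leq1/2$ and
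$E_k\geq E_0/2\geq1/L_0$ for all $k$. By Lemmas \ref{start} and \ref{step}, $\mathsf S(L_k,E_k)$ holds
for all $k$.

Suppose that $\xi\perp\Om$ is a unit vector with $e_{1/L_0}\xi=\xi$. Proposition \ref{transport} applies
to $\psi:=\xi\otimes\Om$ at each scale $L_k$. We denote the corresponding objects by $Z_k$, $\rho_k$ and
$u^{(k)}$.

Fix a unit vector $\bn$. The operators $Z_k(-4\rho_k\bn)$ and $Z_k(-8\rho_k\bn)$ commute with any given
local operator for large $k$. By irreducibility, their weak limit points are scalars, and by (\ref{small})
these scalars are at least $1-\eps$. So the upper limits of $u^{(k)}(-4\rho_k\bn)$ and
$u^{(k)}(-8\rho_k\bn)$ are at most $2\eps$. Proposition \ref{transport} with $\bz=-8\rho_k\bn$ yields
\[
\limsup_k u^{(k)}(0)\leq2\eps+C(2\eps)^{1/2}.
\]
This is less than one if $\beta_1$ is small enough. On the other hand $Z_k\xi\to0$ by Lemma \ref{kill},
so that $\liminf_ku^{(k)}(0)\geq1$. This contradiction proves $m\geq1/L_0$. The statement about $I$
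follows from Pinsker's inequality.
\end{proof}

\section{Application to Quantum Field Theory Models}

We apply Theorem \ref{main} to kink states and to two classes of models, and we combine Theorem
\ref{mainhigh} with its known converse.

\subsection{The Mass of Kink States}

Let $\om_1\neq\om_2$ be pure vacuum states of a two-dimensional Haag--Kastler net, with GNS
representations $\pi_1,\pi_2$. A kink state in the sense of \cite{Schl99} has a translation covariant
GNS representation $\pi$ which satisfies the spectrum condition. It is equivalent to $\pi_1$ on some left
wedge and to $\pi_2$ on some right wedge. Let $\cM$ be the algebra of the right wedge in the
representation $\pi_2$, and let $\ell$ and $I$ be the corresponding quantities.

\begin{corollary}\label{corkink}
If $\pi_2$ has the split property for wedges, then $\om_2$ has a mass gap, and each kink state which
interpolates $\om_1$ and $\om_2$ satisfies
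\[
H_\pi\geq\frac1\ell>0,\qquad H_\pi\geq\frac1{2d}\,e^{-I(d)/\kappa}\quad\mbox{for all $d>0$.}
\]
Neither a gap nor the split property is required of $\om_1$.
\end{corollary}

\begin{proof}
By covariance, $\pi$ is equivalent to $\pi_2$ on each right wedge. It therefore extends normally to each
$\cM_a$. The extensions are compatible and covariant, so they form a positive energy representation in the
sense of Definition \ref{defkink}.

If this representation were not disjoint from the irreducible identity representation, $\pi$ would contain
$\pi_2$. Then $\om_2$ would be a vector state of $\pi_1$ on a left wedge. A local observable $A$, translated
to left infinity, converges weakly to $\om_1(A)1$ in $\pi_1$. This would give $\om_2=\om_1$. Hence $\pi$ is a
kink representation, and Theorem \ref{main} applies.
\end{proof}

\subsection{$P(\phi)_2$ Models and Wedge-Local Models}

By Theorem \ref{main}, the split property which is expected in \cite{Schl99} for the $P(\phi)_2$ and
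Yukawa$_2$ models fails in every pure vacuum without a mass gap. For such vacua, the split hypothesis of
the first construction of kinks \cite{Schl96} is not available.

The failure is approached from the massive side. O.~McBryan and J.~Rosen \cite{MR} proved that in the
single phase region of the $\phi^4_2$ model the gap $m(\sigma)$ tends to zero when the bare mass parameter
$\sigma$ decreases to its critical value $\sigma_c$. Theorem \ref{main} {\it (3)} gives:

\begin{corollary}
For each $d>0$, the mutual information of two wedges at distance $d$ in the $\phi^4_2$ model tends to infinity
for $\sigma\downarrow\sigma_c$. It is bounded from below by $\kappa\log(1/2m(\sigma)d)$.
\end{corollary}

\paragraph*{\it Remark:}
The modular nuclearity condition for wedges is used to obtain local observables in wedge-local models. It
implies (\ref{split}) \cite{BL}. We conclude that it cannot hold, at any distance, in a model with a unique
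vacuum vector and without a mass gap.

\subsection{Theories with the Nuclearity Property}

Suppose that there are $c,n>0$ such that, for all large $L$ and $0<\tau\leq L$, the map
$\fA(\cO_L)\ni b\mapsto e^{-\tau H}b\Om$ has nuclear norm at most $\exp(c(L/\tau)^n)$. This is a form of the
condition of D.~Buchholz and E.~Wichmann \cite{BW}.

\begin{corollary}
Assume this condition and (a), (b) of Section \ref{s41}, and let $\lambda>1$. Then $m>0$ if and only if
$\beta_\lambda(L)\to0$ for $L\to\infty$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{mainhigh}. The other one is the known argument of \cite{BDF} (compare
\cite{HS}), which we recall. By \cite[Section 2]{BDF} there is a continuous function $f$, with
$|f(E)|\leq C_\gamma\exp(-|E|^\gamma)$ for each $\gamma<1$, such that
\[
\om(ab)=\la\Om,af(LH)b\Om\ra+\la\Om,bf(LH)a\Om\ra
\]
whenever $[a,b(t,0)]=0$ for $|t|<(\lambda-1)L$. We apply this to $a\in\fA(\cO_{\lambda L})'$ and to
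$b-\om(b)1$, $b\in\fA(\cO_L)$. It shows that $\beta_\lambda(L)$ is at most twice the nuclear norm of
$b\mapsto f(LH)(1-e_0)b\Om$.

We divide the spectrum of $LH$ into intervals $[k,k+1)$ and use the nuclearity condition with
$\tau=Lk^{-1/(n+1)}$ on the $k$-th one. For large $L$ this gives
\[
\beta_\lambda(L)\leq2C_\gamma\sum_{k\geq mL-1}\exp\bigl(-k^\gamma+(c+2)k^{n/(n+1)}\bigr).
\]
For $\gamma>n/(n+1)$ the right hand side tends to zero.
\end{proof}

\section{Conclusion and Outlook}

We have shown that weak correlations in the vacuum imply a mass gap. The relativistic input which
distinguishes our setting from the ferromagnet is Lemma \ref{RS}. It rests on the spectrum condition
$|\mathbf P|\leq H$, which slow spin waves violate. Three questions are left open.

\paragraph{The optimal constant:}
The formula of \cite{CC} suggests $I(d)\approx\frac c3\log(1/md)$, where $c$ is a central charge. For local
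theories one may therefore expect that the best coefficient of the logarithm is $1/6$, attained by the Ising
field theory. Our proof gives only its positivity.

\paragraph{The $c$-function of theories without a gap:}
If $m=0$, Theorem \ref{main} gives $I(d)=\infty$ for all $d$. The $c$-function of \cite{KF} is defined by
means of bounded regions and can be finite in this case. We have not proven that it is then bounded from
below by a universal positive constant.

\paragraph{The momentum density:}
Assumption {\it (b)} of Section \ref{s41} enters only through Proposition \ref{transport}. We do not know
whether it can be replaced by an additivity property of the net.

\end{document}
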